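\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\title[Theta Functions Modulo Primes and Design Strength]
 {Theta Functions Modulo Primes and \\ the Design Strength of Lattices and Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\F{\mathbb{F}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Zl{\Z_{(\ell)}}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\onevec{\mathbf{1}}
\newcommand\MF{\mathcal{M}}
\DeclareMathOperator\wt{wt}

\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
  We bound the integers $t$ for which every shell of a lattice in~$\R^n$
  can be a spherical \hbox{$t$-design}, with no hypothesis on the
  determinant, minimal norm, or automorphisms of the lattice.
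  Namely, we reduce the theta function modulo a prime, and show that $t$
  is limited by the prime factors of the integers just above~$n$.
  We deduce that $t=O(n^{1/3}\log n)$ for all $n\geq2$,
  that $t\leq 3(\log n)^{2.1}$ for almost all~$n$,
  that $t\leq 11$ for $2\leq n<120$, and that $t\leq3$ whenever $n+2$
  is a prime greater than~$3$.  In dimensions $8$, $24$, $32$, $48$,
  $56$, $72$, and~$80$, no lattice exceeds the strength that Venkov's
  theorem gives for extremal Type~II lattices.
  We also prove a parallel restriction for binary linear codes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The best lattices and codes tend to be very evenly distributed.
For a lattice $L\subset\R^n$ this is measured by the weighted theta functions
\begin{equation}\label{eq:thetaP}
\Theta_{L,P}(q)=\sum_{x\in L}P(x)\,q^{\ip{x}{x}/2},
\end{equation}
where $P$\/ is a homogeneous harmonic polynomial.  These series vanish
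for $1\leq\deg P\leq t$ exactly when every shell of~$L$ is a spherical
\hbox{$t$-design}.  We call the largest such~$t$ the \emph{strength}
of~$L$, and denote it by~$t(L)$.  Venkov~\cite{Venkov} proved that an
extremal Type~II lattice has strength at least $11$, $7$, or~$3$ according
as $n\equiv0$, $8$, or $16\bmod 24$.  For extremal Type~II codes, the
Assmus--Mattson theorem~\cite{AM} gives combinatorial designs of strength
$5$, $3$, or~$1$.  Elkies and Kominers~\cite{EK} develop the two results
side by side.

No lattice of rank $n\geq2$ is known to have strength above~$11$, and it
is natural to ask how much further any theorem of this kind could go
(see the survey~\cite{BB}).  Upper bounds on $t(L)$ require nonvanishing
results for the series~\eqref{eq:thetaP}, and these are
scarce.\footnote{
  Individual coefficients are harder still.  The assertion that no shell
  of~$E_8$ is an \hbox{$8$-design} is equivalent to Lehmer's conjecture
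  that Ramanujan's function $\tau$ never vanishes; see~\cite{Pache}.}
Earlier work treats lattices of small rank \cite{Venkov,NNV}, particular
self-dual lattices~\cite{Pache}, Type~II lattices, chiefly the extremal
ones~\cite{BKST}, and designs that are forced by a finite
group~\cite{Tiep}.  For an arbitrary lattice the only bound that we know
of is $t(L)=O(n)$.  It holds because a \hbox{$2s$-design} has at least
$\binom{n+s-1}{s}$ points~\cite{DGS}, while $L$ has fewer than $2^{n+1}$
minimal vectors.

Here we give an arithmetic obstruction that applies to every lattice.
Suppose that
\begin{equation}\label{eq:intro}
n+b=c\,\ell,\qquad c<b<\ell,
\end{equation}
for some odd prime~$\ell$ and integers $b,c$.  We show that then
$t(L)\leq\ell$, and that $t(L)\leq b+1$ if $b$ is even.  For example,
the identity $24+10=2\cdot17$ shows that no lattice in~$\R^{24}$ has
greater strength than the Leech lattice.  The bound is likewise attained
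by $A_2$, $E_6$, $E_7$, $E_8$, the shorter Leech lattice, several
Barnes--Wall lattices, and the extremal lattices of ranks $32$, $48$,
$56$, $72$, and~$80$.  It is also attained by $\Z^n$ for infinitely
many~$n$.  It gives a polylogarithmic bound on $t(L)$ in almost all
dimensions, and a refinement modulo~$\ell^2$ gives
$t(L)=O(n^{1/3}\log n)$ in all dimensions.  We do not obtain a bound
independent of~$n$; whether one exists remains open.

The proof compares two pieces of information about the theta function
$\Theta_L=\Theta_{L,1}$ modulo~$\ell$.  The moments of a design have
denominators $n,n+2,n+4,\ldots$, and their integrality forces $\Theta_L$
to be a power series in~$q^\ell$.  The theory of modular forms in
characteristic~$\ell$ allows this only in certain weights.
The closest precedent is the paper of Bannai, Koike, Shinohara, and
Tagami~\cite{BKST}.  They show in many cases that the shells of an
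extremal lattice are not all \hbox{$12$-designs}, and they study when an
extremal modular form is congruent modulo~$\ell$ to a series in~$q^\ell$.
In our setting the theta function is unknown, and its level is arbitrary
and may be divisible by~$\ell$.  The use of integral moments goes back
to Venkov~\cite{Venkov}.  Condition~\eqref{eq:intro} also recalls the
bounds of Jordan and Miller~\cite{Miller} on multiply transitive
permutation groups.

We proceed as follows.  Section~\ref{sec:lattices} fixes notation and
states the main theorems.  In Section~\ref{sec:modl} we study theta
functions modulo~$\ell$, and in Section~\ref{sec:shells} the moments of
a shell.  In Section~\ref{sec:bounds} we combine the two and draw the
consequences in small and large dimensions.  Section~\ref{sec:codes}
treats binary codes, with the MacWilliams identity in the place of
modularity.

\section{The Strength of a Lattice}\label{sec:lattices}

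\subsection{Preliminaries on Shells and Designs}

Throughout, $L$ is a lattice of rank $n\geq2$ in~$\R^n$, and $L^*$ is its
dual.  A \emph{shell} of~$L$ is a nonempty set
$X=\{x\in L:\ip{x}{x}=\nu\}$ with $\nu>0$, and $\nu$ is its \emph{norm}.
The shell is a \emph{spherical $t$-design} if each polynomial of degree
at most~$t$ has the same average over~$X$ as over the sphere
containing~$X$.  In that case
\begin{equation}\label{eq:moments}
\frac1{|X|}\sum_{x\in X}\ip{x}{v}^{2j}
=\bigl(\nu\ip{v}{v}\bigr)^j\,
 \frac{1\cdot3\cdots(2j-1)}{n(n+2)\cdots(n+2j-2)}
\end{equation}
for all $v\in\R^n$ and $2\leq 2j\leq t$ (see \cite{Venkov} or
\cite[Section~2]{EK}).

The strength $t(L)$ is the largest~$t$ for which all shells of~$L$ are
\hbox{$t$-designs}.  It is finite because $n\geq2$, and odd because
$L=-L$.  It does not change when $L$ is rescaled.  We set
\[
t_n=\max\{t(L):L\text{ is a lattice in }\R^n\}.
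\]
Since $\Z^n$ is invariant under signed permutations of the coordinates,
$t_n\geq3$.

We call $L$ \emph{even} if $\ip{x}{x}\in2\Z$ for all $x\in L$; we do not
require $L$ to be self-dual.  The following familiar observation lets us
restrict attention to even lattices.

\begin{lemma}\label{lem:rational}
If $t(L)\geq2$ then some rescaling of $L$ is even.
\end{lemma}

\begin{proof}
Polarizing the case $j=1$ of~\eqref{eq:moments} gives
\[
\sum_{x\in X}\ip{x}{v}\ip{x}{w}=\frac{|X|\,\nu}{n}\ip{v}{w}.
\]
The left-hand side is an integer for $v,w\in L^*$.  Thus a Gram matrix
of~$L^*$ is proportional to an integer matrix.  So is its inverse, which
is a Gram matrix of~$L$.
\end{proof}

\subsection{The Main Theorems}

\begin{theorem}\label{thm:main}
Let $n\geq2$.  Suppose that $n+b=c\,\ell$, where $\ell$ is an odd prime
and $b,c$ are integers with $c<b<\ell$.  Then $t_n\leq\ell$.
If $b$ is even, then $t_n\leq b+1$.
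\end{theorem}

\begin{theorem}\label{thm:cuberoot}
There is an absolute constant $K$ such that $t_n\leq K n^{1/3}\log n$
for all $n\geq2$.
\end{theorem}

Both are proved in Section~\ref{sec:bounds}.

\subsubsection*{Examples}
In each row of the following table, Theorem~\ref{thm:main} gives an upper
bound on~$t_n$ that is attained by the lattice listed.
\[
\begin{array}{r|l|r|l}
n & n+b=c\,\ell & t_n & \text{lattice}\\ \hline
2 & 2+3=5 & 5 & A_2\\
6 & 6+4=2\cdot5 & 5 & E_6\\
7 & 7+4=11 & 5 & E_7\\
8 & 8+6=2\cdot7 & 7 & E_8\\
16 & 16+6=2\cdot11 & 7 & \text{Barnes--Wall}\\
23 & 23+6=29 & 7 & \text{shorter Leech}\\
24 & 24+10=2\cdot17 & 11 & \text{Leech}\\
32 & 32+6=2\cdot19 & 7 & \text{extremal Type~II}\\
48 & 48+10=2\cdot29 & 11 & \text{extremal Type~II}\\
56 & 56+6=2\cdot31 & 7 & \text{extremal Type~II}\\
72 & 72+10=2\cdot41 & 11 & \text{extremal Type~II}\\
80 & 80+6=2\cdot43 & 7 & \text{extremal Type~II}\\
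128 & 128+6=2\cdot67 & 7 & \text{Barnes--Wall}\\
256 & 256+6=2\cdot131 & 7 & \text{Barnes--Wall}
\end{array}
\]
The design properties of these lattices are known; see
\cite{Venkov,Pache,NRS}.  For the existence of the extremal lattices
see \cite{SPLAG,BachocNebe,Nebe}.

\section{Theta Functions Modulo a Prime}\label{sec:modl}

In this section and the next, $L$ is even and $\ell$ is an odd prime.
We write $\Zl$ for the ring of rational numbers whose denominator is prime
to~$\ell$.  Congruences between rational numbers are taken in this ring.

Because $\ell$ is odd, quadratic forms over $\Zl$ can be diagonalized
\cite[Chapter~15]{SPLAG}.  Hence there are pairwise orthogonal vectors
$x_1,\ldots,x_n\in L$ that generate a sublattice~$L'$ whose index~$d$\/
in~$L$ is prime to~$\ell$.  We write
\begin{equation}\label{eq:jordan}
\ip{x_r}{x_r}=\ell^{e_r}u_r\quad(\ell\nmid u_r),
\qquad e=\max_r e_r.
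\end{equation}
Thus $e=0$ if $\ell$ does not divide the determinant of~$L$.  Our goal in
this section is the following result, which does not involve designs.

\begin{prop}\label{prop:weight}
Let $s\geq1$.  Suppose that each shell of $L$ whose size is prime
to~$\ell$ has norm divisible by $\ell^{e+s}$.  Then there is an
integer~$a$ such that
\begin{equation}\label{eq:a}
0\leq a\leq n/\ell^s\qquad\text{and}\qquad a\equiv n\bmod(\ell-1).
\end{equation}
\end{prop}

\subsection{Modular Forms in Characteristic $\ell$}

Let $N\geq5$ be prime to~$\ell$.  Let $\MF_k$ be the space of holomorphic
modular forms of weight~$k$ for $\Gamma_1(N)$ over~$\overline{\F}_\ell$,
in the sense of Katz.  We recall three standard facts
(see \cite{Katz73,Gross}).  First, $\MF_k=0$ for $k<0$.  Second, a
classical form of weight~$k$ for $\Gamma_1(N)$ with integer Fourier
coefficients reduces to an element of~$\MF_k$.  Third, the Hasse invariant
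$A\in\MF_{\ell-1}$ has \hbox{$q$-expansion}~$1$.

We also need the description of the forms annihilated by $q\,d/dq$.
In level~$1$ it is due to Serre and Swinnerton-Dyer, and in general
to Katz.

\begin{theorem}[{Katz \cite{Katz77}; see also \cite[Section~4]{Gross}}]
\label{thm:katz}
Suppose that the $q$-expansion of a nonzero form $f\in\MF_k$ is a power
series in~$q^\ell$.  Then $f=A^rg^\ell$, where $0\leq r<\ell$ and
$g\in\MF_{k'}$ with $k=\ell k'+r(\ell-1)$.
\end{theorem}

\begin{cor}\label{cor:katz}
Suppose that the $q$-expansion of a nonzero form $f\in\MF_k$ is a power
series in~$q^{\ell^j}$.  Then $k\equiv a\bmod(\ell-1)$ for some
integer~$a$ with $0\leq a\leq k/\ell^j$.
\end{cor}

\begin{proof}
For $j=0$ take $a=k$.  For $j>0$ apply Theorem~\ref{thm:katz}.  The forms
$f$ and~$g^\ell$ have the same \hbox{$q$-expansion}, so that of~$g$ is a
nonzero series in~$q^{\ell^{j-1}}$.  Since $k'\leq k/\ell$ and
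$k'\equiv k\bmod(\ell-1)$, the claim follows by induction on~$j$.
\end{proof}

\subsection{Removing $\ell$ from the Level}

If $e>0$ then $\ell$ divides the level of~$\Theta_L$, and
Corollary~\ref{cor:katz} does not apply directly.  We therefore realize
$L$ as the fixed lattice of an \hbox{$\ell$-group} acting on a larger
lattice.\footnote{
  Automorphisms of order $\ell$ are a well-known source of congruences
  between theta functions of different weights and levels; see for
  instance B\"ocherer and Nebe~\cite{BoechererNebe}.}
The weight grows by a factor of at most~$\ell^e$, which the hypothesis of
Proposition~\ref{prop:weight} is just strong enough to absorb.

\begin{lemma}\label{lem:level}
Let $k=\sum_{r=1}^n\ell^{e_r}$.  There is an even lattice $M$ of rank~$k$
and determinant prime to~$\ell$ such that
\[
\Theta_M(q)\equiv\Theta_L\bigl(q^{4d^2}\bigr)\bmod\ell.
\]
\end{lemma}

\begin{proof}
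Let $M'\subset\R^k$ be a lattice with an orthogonal basis of vectors
$y_{r,z}$, where $1\leq r\leq n$ and $z\in\Z/\ell^{e_r}\Z$, and
$\ip{y_{r,z}}{y_{r,z}}=u_r$.  By~\eqref{eq:jordan}, the linear map
$x_r\mapsto\sum_z y_{r,z}$ is an isometric embedding of $\R^n$ in~$\R^k$.
We identify $\R^n$ with its image, so that $M'\cap\R^n=L'$.
The group $G=\prod_r\Z/\ell^{e_r}\Z$ acts on~$M'$ by translating the
indices~$z$, and its fixed space in~$\R^k$ is~$\R^n$.

Now let $M''=M'+L$.  Then $M''/M'\cong L/L'$, so $M''$ is a lattice that
contains $M'$ with index~$d$.  It is stable under~$G$, and its fixed
sublattice is
\[
M''\cap\R^n=(M'\cap\R^n)+L=L.
\]
All other orbits of~$G$ on~$M''$ have size divisible by~$\ell$.
Hence $M''$ and~$L$ have the same number of vectors of each norm
modulo~$\ell$.

Finally take $M=2dM''$.  This lattice is even because it is contained
in~$2M'$.  Its determinant is $(2d)^{2k}d^{-2}\det M'$, which is prime
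to~$\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Let $M$ and $k$ be as in Lemma~\ref{lem:level}.  Then
\[
k\leq\ell^en\qquad\text{and}\qquad k\equiv n\bmod(\ell-1).
\]
The series $\Theta_M^2$ is the theta function of the even lattice
$M\oplus M$ of rank~$2k$.  It is therefore a modular form of weight~$k$
for $\Gamma_1(N)$, where $N$ is any multiple of the level of~$M$
\cite[Chapter~3]{Ebeling}.  That level divides $2\det M$, so we can choose
$N\geq5$ prime to~$\ell$.

Let $f\in\MF_k$ be the reduction of $\Theta_M^2$.  It is nonzero because
its constant coefficient is~$1$.  Since $\ell$ is odd, the hypothesis says
that $\Theta_L\bmod\ell$ is a power series in~$q^{\ell^{e+s}}$.
By Lemma~\ref{lem:level}, so is~$f$.  Corollary~\ref{cor:katz} now gives
$a\equiv k\equiv n\bmod(\ell-1)$ with
$0\leq a\leq k/\ell^{e+s}\leq n/\ell^s$.
\end{proof}

\section{Shells of Size Prime to $\ell$}\label{sec:shells}

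We next show that design conditions imply the hypothesis of
Proposition~\ref{prop:weight}.

\subsection{Integrality of the Moments}

Choose $r$ with $e_r=e$ in~\eqref{eq:jordan}, and let $v=d\,\ell^{-e}x_r$.
Since $dL\subseteq L'$, we have $v\in L^*$; moreover
$\ip{v}{v}=d^2u_r/\ell^e$.

Let $X$ be a shell of norm~$\nu$ such that $\ell\nmid|X|$, and suppose
that $X$ is a \hbox{$t$-design} with $t\geq2$.  The moments
\[
m_j=\frac1{|X|}\sum_{x\in X}\ip{x}{v}^{2j}
\]
all lie in~$\Zl$.  Write $\sigma=m_1$.  Then \eqref{eq:moments} becomes
\begin{equation}\label{eq:mj}
\sigma=\frac{d^2u_r\,\nu}{\ell^e n},\qquad
m_j=\sigma^j\prod_{i=1}^{j-1}\frac{(2i+1)\,n}{n+2i}
\quad(2\leq 2j\leq t).
\end{equation}
In particular,
\begin{equation}\label{eq:sigma-nu}
\sigma\equiv0\bmod\ell^s\quad\Longrightarrow\quad\ell^{e+s}\mid\nu.
\end{equation}

Set $h=(\ell+1)/2$.  For every integer~$z$ we have
$z(z^\ell-z)\equiv0\bmod\ell$ and $(z^\ell-z)^2\equiv0\bmod\ell^2$.
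Taking $z=\ip{x}{v}$ and averaging over~$X$, we obtain
\begin{align}
m_h&\equiv\sigma\bmod\ell,\label{eq:fermat1}\\
m_\ell-2m_h+\sigma&\equiv0\bmod\ell^2.\label{eq:fermat2}
\end{align}

\subsection{Divisibility of the Norm}

\begin{lemma}\label{lem:once}
Let $b$ be the residue of $-n$ modulo $\ell$, with $0\leq b<\ell$.
Then $\sigma\equiv0\bmod\ell$ in each of the following cases:
\begin{enumerate}
\item $b$ is even, $0<b<\ell-1$, and $t\geq b+2$;
\item $b$ is odd or zero, and $t\geq\ell+1$;
\item $b=\ell-1$, $n<(\ell-1)^2$, and $t\geq\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $j=(b/2)+1$ in~\eqref{eq:mj}.  The numerators $(2i+1)n$ are
prime to~$\ell$, because $\ell\nmid n$ and $2i+1\leq b+1<\ell$.
The last denominator is $n+b$, which is a multiple of~$\ell$.
Since $m_j\in\Zl$, it follows that $\ell\mid\sigma$.

(2) Take $j=h$.  The denominators are $n+2,n+4,\ldots,n+\ell-1$, and none
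of them is divisible by~$\ell$.  The last numerator is~$\ell n$.
Thus $m_h\equiv0\bmod\ell$, and we conclude by~\eqref{eq:fermat1}.

(3) Write $n+\ell-1=c\,\ell$.  Since $2\leq n<(\ell-1)^2$, we have
$1<c<\ell-1$.  Again take $j=h$.  Because $n\equiv1\bmod\ell$, the factors
with $i<h-1$ in~\eqref{eq:mj} are congruent to~$1$, and the last factor is
$n/c\equiv1/c$.  Hence \eqref{eq:fermat1} gives
$\sigma^h\equiv c\,\sigma\bmod\ell$.  If $\sigma$ were a unit we would
have
\[
c\equiv\sigma^{(\ell-1)/2}\equiv\pm1\bmod\ell,
\]
which is impossible for $1<c<\ell-1$.
\end{proof}

With about twice the strength we gain a second factor of~$\ell$.

\begin{lemma}\label{lem:twice}
Suppose that $\ell\geq11$, $n<\ell^3$, $n\not\equiv1\bmod\ell$, and
$t\geq2\ell$.  Then $\sigma\equiv0\bmod\ell^2$.
\end{lemma}

\begin{proof}
One of the first two cases of Lemma~\ref{lem:once} applies, so
$\ell\mid\sigma$.  At most one of $n+2,n+4,\ldots,n+2\ell-2$ is divisible
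by~$\ell$, and each of these numbers is less than~$\ell^4$.
By~\eqref{eq:mj}, the \hbox{$\ell$-adic} valuation of~$m_j$ is therefore
at least $j-3$ for each $j\leq\ell$.  Since $h\geq6$, both $m_h$ and
$m_\ell$ are divisible by~$\ell^2$.  By~\eqref{eq:fermat2}, so is~$\sigma$.
\end{proof}

\section{Bounds on the Strength of Lattices}\label{sec:bounds}

\subsection{The Prime Factor Condition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $c\geq1$, so $2\leq b<\ell$, and $b$ is the residue of~$-n$
modulo~$\ell$.  The inequality $c<b$ is equivalent to
\begin{equation}\label{eq:small}
n<b(\ell-1).
\end{equation}
Let $t=b+2$ if $b$ is even, and $t=\ell+1$ if $b$ is odd.  As
$b+1\leq\ell$, it is enough to show that no lattice $L\subset\R^n$ has
$t(L)\geq t$.

Suppose that $L$ is such a lattice.  By Lemma~\ref{lem:rational} we may
assume that it is even.  Lemma~\ref{lem:once} applies to every shell whose
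size is prime to~$\ell$; when $b=\ell-1$, the extra hypothesis of case~(3)
is~\eqref{eq:small}.  By~\eqref{eq:sigma-nu}, each such shell has norm
divisible by~$\ell^{e+1}$.  Proposition~\ref{prop:weight} then gives an
integer~$a$ satisfying~\eqref{eq:a} with $s=1$.  Hence
\[
n-\ell a=b'(\ell-1)
\]
for some integer $b'\geq0$.  Reducing modulo~$\ell$ we find
$b'\equiv-n\equiv b$, so $b'\geq b$.  Therefore $n\geq b(\ell-1)$,
contradicting~\eqref{eq:small}.
\end{proof}

\begin{cor}\label{cor:primes}
Let $n\geq2$.
\begin{enumerate}
\item If $n+2$ is prime, then $t_n=3$.
\item If $n\geq8$ is even and $(n/2)+3$ is prime, then $t_n\leq7$.
\item If $n\geq12$ is even and $(n/2)+5$ is prime, then $t_n\leq11$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $(b,c)=(2,1)$, $(6,2)$, and $(10,2)$.
For the equality in~(1), recall that $t(\Z^n)\geq3$.
\end{proof}

Thus there are infinitely many dimensions in which no lattice has all of
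its shells \hbox{$4$-designs}.  By Dirichlet's theorem, part~(2) applies to
infinitely many $n\equiv8\bmod24$, and part~(3) to infinitely many
$n\equiv0\bmod24$.

\subsection{Small Dimensions}

\begin{cor}\label{cor:120}
If $2\leq n<120$ then $t_n\leq11$.  Moreover $t_n\leq9$ unless
\begin{equation}\label{eq:list}
n\in\{12,\,24,\,48,\,64,\,72,\,92,\,96,\,104,\,113\}.
\end{equation}
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:main} throughout.  If $n\leq111$ is odd, let
$\ell$ be the least prime above~$n$; then $c=1$ and $b\leq8$.
For $n=115$, $117$, $119$ take $c\,\ell=3\cdot41$.
For $n=2$ and $n=4$ take $b=3$, with $\ell=5$ and $\ell=7$ respectively.

Now let $n=2k$ with $3\leq k\leq59$.  If the least prime $\ell\geq k+2$ is
at most $k+4$, take $c=2$; then $b\in\{4,6,8\}$ and $b<\ell$.  The even~$n$
that remain, apart from those in~\eqref{eq:list}, are handled with
$b\in\{6,8\}$ as follows:
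\[
\begin{array}{c|ccccccc}
n&36&44,\,46&60,\,62&84&94&106&108\\ \hline
c\,\ell&4\cdot11&4\cdot13&4\cdot17&4\cdot23&6\cdot17&6\cdot19&4\cdot29
\end{array}
\]
Finally, for the nine values in~\eqref{eq:list} take $b=10$.  Then
$n+b$ is respectively $2\cdot11$, $2\cdot17$, $2\cdot29$, $2\cdot37$,
$2\cdot41$, $6\cdot17$, $2\cdot53$, $6\cdot19$, or $3\cdot41$.
\end{proof}

\subsection{Almost All Dimensions}

Theorem~\ref{thm:main} with $c\leq2$ bounds $t_n$ in terms of the distance
from $n$ or $n/2$ to a larger prime.  Cram\'er's conjecture on prime gaps
would thus imply $t_n=O(\log^2n)$ for all~$n$.  Allowing larger~$c$ lets us
prove nearly this much, unconditionally, for almost all~$n$.  We use the
following result.

\begin{theorem}[{Matom\"aki--Ter\"av\"ainen \cite[Theorem~1.1]{MT}}]
\label{thm:MT}
For all but $o(Y)$ integers $x\in[2,Y]$, the interval
$(x,\,x+(\log x)^{2.1}]$ contains a product $p_1p_2$ of two primes with
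$(\log x)^{1.09}<p_1\leq(\log x)^{1.1}$.
\end{theorem}

\begin{cor}\label{cor:almostall}
The inequality $t_n\leq3(\log n)^{2.1}$ holds for all $n$ outside a set of
density zero.
\end{cor}

\begin{proof}
Let $Y$ be large and let $H=\lceil(\log 2Y)^{1.1}\rceil$.  It is enough to
prove the inequality for all but $o(Y)$ of the integers $n\in(Y/2,Y]$.
Set $g=1$ if $n$ is odd and $g=2$ if $n$ is even, and apply
Theorem~\ref{thm:MT} to $x=(n/g)+H$.  With $o(Y)$ exceptions we obtain
odd primes $p_1,p_2$ and an integer~$i$ such that
\[
(n/g)+i=p_1p_2,\qquad p_1\leq H<i\leq H+(\log2Y)^{2.1}.
\]
Put $b=gi$, $c=gp_1$, and $\ell=p_2$.  Then $n+b=c\,\ell$, the number $b$
is even, and $c<b$.  Also $b<\ell$, because $\ell\geq Y/(4H)$.
Hence $t_n\leq b+1$, which is at most $3(\log n)^{2.1}$ for large~$Y$.
\end{proof}

\subsection{All Dimensions}

For a bound without exceptions we use Lemma~\ref{lem:twice} at many primes
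simultaneously.  Each prime yields an integer point very near a hyperbola,
and a standard spacing argument shows that there are few such points.

\begin{proof}[Proof of Theorem~\ref{thm:cuberoot}]
Let $L\subset\R^n$ be a lattice and let $T=\lfloor t(L)/4\rfloor$.
We may assume that $T\geq10$, that $T>n^{1/3}$, and that $L$ is even.
Set $\delta=n/T^3$.

At most two primes in $(T,2T]$ divide $n-1$.  Let $\ell$ be any other prime
in this interval.  By Lemma~\ref{lem:twice} and~\eqref{eq:sigma-nu},
Proposition~\ref{prop:weight} applies with $s=2$.  Writing $w=\ell-1$, we
deduce from~\eqref{eq:a} that
\begin{equation}\label{eq:near}
T\leq w<2T,\qquad
\frac nw=z+\epsilon\quad\text{with $z\in\Z$ and $0\leq\epsilon\leq\delta$}.
\end{equation}

We bound the number of even $w$ that satisfy~\eqref{eq:near}.  Suppose that
$w_1<w_2<w_3$ are three of them, and that $\alpha=w_2-w_1$ and
$\beta=w_3-w_2$ are both at least~$4$.  We have
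\[
S:=\beta\frac n{w_1}-(\alpha+\beta)\frac n{w_2}+\alpha\frac n{w_3}
  =\frac{n\,\alpha\beta(\alpha+\beta)}{w_1w_2w_3}.
\]
Since $T^3\leq w_1w_2w_3\leq8T^3$ and $\alpha\beta\geq16$, it follows that
\[
2\delta(\alpha+\beta)\leq S\leq\delta\,\alpha\beta(\alpha+\beta).
\]
The integer $\beta z_1-(\alpha+\beta)z_2+\alpha z_3$ differs from~$S$ by
at most $\delta(\alpha+\beta)$, and so is positive.  Therefore
\[
1\leq\delta(\alpha\beta+1)(\alpha+\beta)\leq\delta(\alpha+\beta)^3,
\]
that is, $w_3-w_1\geq Tn^{-1/3}$.

Given any five even solutions of~\eqref{eq:near}, we can apply this to the
first, third, and fifth.  Hence there are at most $4n^{1/3}+4$ even
solutions, and at most $4n^{1/3}+6$ primes in $(T,2T]$.  By Chebyshev's
lower bound for the number of such primes, $T/\log T=O(n^{1/3})$.
Thus $T=O(n^{1/3}\log n)$.
\end{proof}

\subsubsection*{Remarks}
In Theorem~\ref{thm:main} the number $b$ can never divide~$n$: if it did,
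it would divide $c\,\ell$, and hence~$c$.  This is why the theorem is
compatible with Venkov's.  If $8\mid n$ then the least even $b$ that can
occur is~$6$, and if $24\mid n$ it is~$10$; these correspond exactly to the
strengths $7$ and~$11$.  For the same reason the theorem cannot give a
bound independent of~$n$, since it never excludes strength~$t$ when $n$ is
a multiple of~$t!$.  Note also that our argument needs all the shells at
once.  It does not bound the strength of a single shell.

\section{Bounds on the Strength of Binary Codes}\label{sec:codes}

\subsection{Preliminaries on Codes and Designs}

Let $C\subseteq\F_2^n$ be a linear code, let $C_w$ be its set of words of
weight~$w$, and let $\onevec$ be the all-ones word.  We call $C$
\emph{$t$-homogeneous} if each $C_w$ is an \hbox{$s$-design} for every
$s\leq t$; empty designs are allowed.  We call $C$ \emph{trivial} if it is
$\{0\}$, $\{0,\onevec\}$, the even-weight code, or~$\F_2^n$.  These four
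codes are \hbox{$t$-homogeneous} for all~$t$.

\begin{lemma}\label{lem:gap}
Let $C$ be nontrivial and $t$-homogeneous, with $t<n$.  Then neither $C$
nor $C^\perp$ has a word of weight $s$ or $n-s$ with $1\leq s\leq t$.
\end{lemma}

\begin{proof}
Fix $s$ coordinates.  By inclusion--exclusion, the number of words of~$C_w$
with a prescribed restriction to these coordinates depends only on $w$,
$s$, and the weight of the restriction.  Thus if $C$ contains one word of
weight $s$ or $n-s$, it contains all words of that weight.  It then
contains every word of weight~$2$, and is trivial.

The same observation shows that when $u$ has weight $s$ or $n-s$, the sum
$\sum_{x\in C}(-1)^{(u,x)}$ depends only on $\wt(u)$.  This sum is nonzero
exactly when $u\in C^\perp$.  So if $C^\perp$ contains such a word then
$C^\perp$ is trivial, and hence so is~$C$.
\end{proof}

\subsection{The Prime Factor Condition for Codes}

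Integrality of design parameters has been used to limit the strength of
extremal Type~II codes~\cite{HMN}, and there are related restrictions for
codes with few weights~\cite{BMN}.  The next theorem needs no information
about the weight enumerator.  Its range is narrower than that of
Theorem~\ref{thm:main}, since we can handle only $c\leq2$.

\begin{theorem}\label{thm:codes}
Suppose that $n-b=c\,\ell$, where $\ell$ is an odd prime, $c\in\{1,2\}$,
and $c<b<\ell$.  Then no nontrivial binary linear code of length~$n$ is
$(b+1)$-homogeneous.
\end{theorem}

\begin{proof}
Suppose that $C$ is such a code, and let $W(y)=\sum_w|C_w|\,y^w$, regarded
as an element of~$\F_\ell[y]$.  The number of words of~$C_w$ whose support
contains $b+1$ given coordinates is
\[
|C_w|\,\frac{w(w-1)\cdots(w-b)}{n(n-1)\cdots(n-b)}.
\]
The denominator is divisible by~$\ell$.  Hence $\ell$ divides $|C_w|$
unless $w$ is congruent to one of $0,1,\ldots,b$ modulo~$\ell$.
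We can therefore write
\begin{equation}\label{eq:G}
W(y)=\sum_{j=0}^c y^{j\ell}G_j(y),\qquad\deg G_j\leq b.
\end{equation}
By Lemma~\ref{lem:gap} we have $G_0=1$ and $G_c=\epsilon y^b$ with
$\epsilon\in\{0,1\}$.

The MacWilliams identity states that
\[
W(y)=\frac1{|C^\perp|}\sum_{u\in C^\perp}(1+y)^{n-\wt(u)}(1-y)^{\wt(u)}.
\]
Reduce it modulo $(1-y)^{b+1}$.  By Lemma~\ref{lem:gap}, only the term
$u=0$ survives.  Since $\ell\geq b+1$, we also have $y^\ell\equiv1$ and
\[
(1+y)^n=(1+y^\ell)^c(1+y)^b\equiv2^c(1+y)^b.
\]
Likewise, modulo $(1+y)^{b+1}$ only the term $u=\onevec$ can survive, and
$y^\ell\equiv-1$.  Comparing with~\eqref{eq:G}, we obtain two congruences
between polynomials of degree at most~$b$, which must be equalities:
\begin{equation}\label{eq:two}
\sum_{j=0}^cG_j=\gamma(1+y)^b,\qquad
\sum_{j=0}^c(-1)^jG_j=\epsilon'\gamma(1-y)^b.
\end{equation}
Here $\gamma=2^c/|C^\perp|$ is nonzero in~$\F_\ell$, and
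$\epsilon'\in\{0,1\}$.

If $c=1$, the first equation reads $1+\epsilon y^b=\gamma(1+y)^b$.
As $2\leq b<\ell$, the coefficient of~$y$ vanishes on the left but not on
the right.  If $c=2$, adding the two equations gives
\[
2(1+\epsilon y^b)=\gamma\bigl((1+y)^b+\epsilon'(1-y)^b\bigr).
\]
As $3\leq b<\ell$, the coefficient of~$y^2$ vanishes on the left, while on
the right it is $\gamma(1+\epsilon')\binom b2\neq0$.  In either case we
have a contradiction.
\end{proof}

\begin{cor}\label{cor:codes}
Let $C$ be a nontrivial $t$-homogeneous binary linear code of length~$n$.
\begin{enumerate}
\item If $n=8$, $32$, $56$, or $104$, then $t\leq3$.
\item If $n=24$, $48$, or $72$, then $t\leq5$.
\item If $n$ is sufficiently large, then $t\leq n^{0.525}+2$.
\end{enumerate}
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:codes} with $c=1$.  In part~(1) the number $n-3$
is prime, and in part~(2) the number $n-5$ is prime.  For part~(3) we use
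the theorem of Baker, Harman, and Pintz~\cite{BHP} that
$[x-x^{0.525},x]$ contains a prime for all large~$x$, taking $x=n-2$.
\end{proof}

At the lengths in parts (1) and~(2), then, no nontrivial binary linear
code, self-dual or not, can improve on the strength that the
Assmus--Mattson theorem gives for an extremal Type~II code.

\end{document}
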